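# Collaborative Queries for Adaptive Sparse Recovery: O(k) Measurements Suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many adaptive linear measurements are needed to find a $k$-sparse approximation of an arbitrary vector in $\mathbb R^n$ under the $\ell_2/\ell_2$ criterion. For a constant approximation factor, the known bounds are $O(k\log\log n)$ and $\Omega(k+\log\log n)$. First, we describe a sequential design that localizes each large coordinate separately, in $O(\log\log n)$ stages. Second, we introduce a joint design in which one measurement carries the queries of many searches that are at different stages. Third, we prove that the joint design supplies every search with the accuracy that the sequential design requires. Fourth, we deduce that $O(k/\epsilon+k\log\log n/\log 2k)$ measurements give a $(1+\epsilon)$-approximation. The factor $\log\log n$ is therefore unnecessary: for fixed $\epsilon$, the complexity is $\Theta(k)$ as soon as $k$ exceeds any fixed positive power of $\log n$. Lastly, we obtain the exact order of the randomized approximation error of $\ell_p$ balls in the corresponding range.

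## I. Introduction

Must it cost $k$ times as much to find $k$ large coordinates of a vector as to find one? Can a single measurement advance many searches, when some have barely started and others are nearly over? These questions arise in adaptive sparse recovery. A controller chooses vectors $v_1,\dots,v_m$, each as a function of its own random choices and the earlier responses, and is told $\langle v_t,x\rangle$ exactly, where $x\in\mathbb R^n$ is unknown. For every fixed $x$, it must return with probability at least $9/10$ a $k$-sparse vector $\hat x$ such that

$$\|x-\hat x\|^2\le(1+\epsilon)\min_{x'\ k\text{-sparse}}\|x-x'\|^2. \tag{1}$$

Let $m^*(n,k,\epsilon)$ be the least $m$ for which this is possible. Throughout, $n\ge4$, $1\le k\le n$ and $0<\epsilon\le1$. The norm is Euclidean, logarithms are binary, and $x_S$ agrees with $x$ on $S$ and vanishes elsewhere.

For fixed $\epsilon$, non-adaptive schemes need on the order of $k\log(n/k)$ measurements [2], [3]. Indyk, Price and Woodruff [4] showed that $O((k/\epsilon)\log\log(n/k))$ adaptive measurements suffice. Nakos, Shi, Woodruff and Zhang [5] improved this to $O(k\log\log(n/k)+(k/\epsilon)\log\log(1/\epsilon))$. Price and Woodruff [6] proved that $\Omega(\log\log n)$ measurements are necessary even for $k=1$. This leaves a gap between $O(k\log\log n)$ and $\Omega(k+\log\log n)$. Kamath and Price [7] record this gap, and prove lower bounds in which $k$ multiplies a growing function of $n$ when the number of adaptive rounds is constant. We know of no later improvement for unrestricted adaptivity.

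Our setting resembles the collaborative 20 questions game of Tsiligkaridis, Sadler and Hero [1]. They showed that one joint query, which splits the posterior into equally likely cells, gains as much information as a sequence of separate bisections. The gain is the sum of the capacities of the players. Our comparison of joint and sequential designs is loosely analogous, with the searches for different coordinates as the players. Two features are new. The responses are added into one real number. Also, each response is multiplied by the unknown value of the coordinate being sought.

Several ingredients are borrowed. The sequential design is a variant of that of [4], which reads location digits from ratios of measurements as the signal-to-noise ratio grows doubly exponentially. Hashing with random signs is from [8], and the outer iteration follows [2], [4]. Superposition, successive cancellation and delayed decoding are standard in multiuser information theory [9].

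The closest precedent is the work of Martinsson and Su [10], extended in [11]. They removed a factor $\log\log n$ from the query complexity of Mastermind by combining searches of different scales. Their responses are integers and can be separated at once. Ours are real and perturbed by the small coordinates of $x$, and a search can be cancelled only after later measurements have identified its signal.

### A. Contributions

Our main result is

$$m^*(n,k,\epsilon)=O\!\left(\frac k\epsilon+\frac{k\log\log n}{\log 2k}\right). \tag{2}$$

Up to a constant, this is never larger than the bound of [5]. For fixed $\epsilon$ it is $o(k\log\log n)$ whenever $k\to\infty$. For $k\ge(\log n)^\gamma$, with any fixed $\gamma>0$, it is $O(k/\epsilon)$. This is optimal in $k$, and also in $\epsilon$ when $n\ge300k/\epsilon^2$.

For fixed $\epsilon$ and unbounded $k=(\log n)^{o(1)}$, we improve the upper bound but do not determine the order of $m^*$. We have not optimized any constants.

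### B. Outline

Section II treats a single search. Section III defines the sequential and joint designs and compares them. Section IV gives the bounds on $m^*$, Section V applies the method to $\ell_p$ balls, and Section VI concludes. All proofs are in the appendices.

## II. Adaptive Localization in a Single Bucket

The coordinates will be partitioned into *buckets*, with one search in each. This section considers one bucket $I\subseteq[n]$. Put

$$q_1=2^{16},\qquad q_{r+1}=q_r^2,$$

and let $R$ be the least positive integer with $q_{R+1}\ge n$. Then $R\le\lceil\log\log n\rceil$.

**Labels and cells.** Each coordinate $i$ receives the following, all independently:

- a uniform sign $\sigma_i$ and a standard normal variable $g_i$;
- an initial word of $640$ uniform bits;
- for each $r\le R+1$, digits $d_{r,1}(i),\dots,d_{r,40}(i)$, uniform on $\{0,\dots,q_r-1\}$.

The *level-$r$ label* of $i$ consists of its initial word and its digits $d_{r',\ell}(i)$ with $r'<r$. It is uniform over $q_r^{40}$ values. A *level-$r$ cell* is the set of coordinates in $I$ with a given level-$r$ label. The *leader* $i(c)$ of a nonempty cell $c$ is its coordinate with the largest $|x_i|$, with ties going to the smallest index. A leader remains the leader of every subcell that contains it.

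**Initialization.** The controller measures $G=\sum_{i\in I}g_ix_i$. If $G=0$, which almost surely means that $x_I=0$, the search stops. Otherwise we put $u_i=\sigma_ix_i/|G|$ for $i\in I$.

Each bit of the initial word splits $I$ into two parts. The controller measures $\sum\sigma_ix_i$ over both parts and selects the bit value with the larger absolute sum. The selected bits determine a level-$1$ cell. Initialization takes at most $1281$ measurements.

**Queries.** Let $h_{r,0}(i)=1$ and $h_{r,\ell}(i)=d_{r,\ell}(i)/q_r$ for $1\le\ell\le40$. For a level-$r$ cell $c$, define

$$Y_{r,\ell}(c)=\sum_{i\in c}h_{r,\ell}(i)u_i,\qquad Y^*_{r,\ell}(c)=h_{r,\ell}(i(c))\,u_{i(c)},\qquad N_{r,\ell}(c)=Y_{r,\ell}(c)-Y^*_{r,\ell}(c).$$

All three are zero if $c$ is empty. Once $G$ is known, $Y_{r,\ell}(c)$ is a linear function of $x$ with known coefficients. The next lemma bounds the noise in all cells at once, so it also covers cells chosen adaptively or by mistake.

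**Lemma 1** (Uniform Noise Bound). *For each fixed $x$ and $I$ there is a random variable $W\ge0$ with $\mathbb P(W>w)\le1/w$ for all $w>0$ and the following property. If $G\neq0$, then for all $r\le R+1$, all $\ell$ and all level-$r$ cells $c$,*

$$|Y_{r,\ell}(c)|\le Wq_r,\qquad |N_{r,\ell}(c)|\le Wq_r^{-9}. \tag{3}$$

**Stages.** A search that has not stopped is *active*. At stage $r\le R$, an active search holds a level-$r$ cell $c$ and receives estimates $\hat y_0,\dots,\hat y_{40}$. If $|\hat y_0|<1/q_r$, it stops. Otherwise, for each $\ell\ge1$, it decodes the digit in $\{0,\dots,q_r-1\}$ nearest to $q_r\hat y_\ell/\hat y_0$. It then moves to the subcell of $c$ with these digits. The stage is *accurate* if

$$|\hat y_\ell-Y^*_{r,\ell}(c)|\le q_r^{-3},\qquad 0\le\ell\le40. \tag{4}$$

**Lemma 2** (Tracking). *Suppose that stage $r$ is accurate for an active search with cell $c$.*

1. *If the search does not stop, then $c$ is nonempty, the decoded digits are those of $i(c)$, and $|u_{i(c)}|\ge2/q_{r+1}$.*
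2. *If $c$ is nonempty and $|u_{i(c)}|\ge2/q_r$, then the search does not stop.*

Hence a search that survives one accurate stage keeps the same leader for as long as its stages remain accurate.

## III. Adaptive Localization with Collaborative Buckets

Now fix a partition of $[n]$ into $B\ge2$ buckets, and initialize a search in each. We write $c_{j,r}$ for the cell of bucket $j$ at stage $r$, and $W_j$ for its variable in Lemma 1.

### A. Sequential Query Design

The sequential design measures each $Y_{r,\ell}(c_{j,r})$ separately and uses it as $\hat y_\ell$. By Lemma 1, stage $r$ is inaccurate with probability at most $q_r^{-6}$. This design takes up to $41BR$ measurements.

### B. Joint Query Design

Divide the stages $1,\dots,R$ into $\lceil R/\lfloor\log B\rfloor\rceil$ intervals of at most $\lfloor\log B\rfloor$ stages each. These *epochs* are run in order. Consider an epoch with stages $b,\dots,e$, and define the schedule

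$$\tau(j,r)=j-2^{e+1-r},\qquad j\in[B],\quad b\le r\le e+1. \tag{5}$$

Let $r,r'\in[b,e]$ have the same parity, and suppose that $\tau(j',r')=\tau(j,r)$. We say that $(j',r')$ is *above* $(j,r)$ if $r'>r$, and *below* it if $r'<r$.

The epoch consists of the time slots $t=1-2^{e+1-b},\dots,B-1$. In slot $t$, the controller takes three steps.

1. **Decode.** For each $(j,r)$ with $b\le r\le e$ and $\tau(j,r+1)=t$, it executes stage $r$ of bucket $j$, if that bucket is active. It uses the estimates (7) below.

2. **Measure.** For each parity $\pi$ and each $0\le\ell\le40$, it makes the single measurement
$$Z_{t,\pi,\ell}=\sum_{\substack{(j,r):\ \tau(j,r)=t\\ b\le r\le e,\ r\equiv\pi\ (\mathrm{mod}\ 2)}}q_r^7\,Y_{r,\ell}(c_{j,r}). \tag{6}$$
Buckets that have stopped are omitted from the sum.

3. **Close.** If $j=t+1$ belongs to $[B]$ and is active, it measures $\alpha_j=Y_{e+1,0}(c_{j,e+1})$. For $b\le r\le e$, it forms the predictions $P_{j,r,0}=\alpha_j$ and $P_{j,r,\ell}=\alpha_j\hat d_{j,r,\ell}/q_r$, where $\hat d_{j,r,\ell}$ are the decoded digits. If bucket $j$ has stopped, all its predictions are zero.

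The estimates for stage $r$ of bucket $j$ are

$$\hat y_\ell=q_r^{-7}\Big(Z_{\tau(j,r),\,r\bmod2,\,\ell}-\sum_{(j',r')\text{ above }(j,r)}q_{r'}^7P_{j',r',\ell}\Big). \tag{7}$$

### C. Equivalence Theorem

The joint design meets the accuracy requirement (4) of the sequential design at a fraction of the cost.

**Theorem 1** (Equivalence). *The joint design uses each quantity only after it has become available. After initialization, it makes at most*

$$166\,B\,\big\lceil R/\lfloor\log B\rfloor\big\rceil$$

*measurements. For every $x$, every partition and every $(j,r)$, the probability that bucket $j$ is active at stage $r$ and that this stage is inaccurate is at most $2r/q_r$.*

*1) Equivalence: Intuition.* Stage $r$ conveys $\Theta(2^r)$ bits about the location. The sum over all stages has the same order as the last term, so a measurement at the last stage has room for all of them. The weights in (6) place the signal of a late stage far above the signals of the earlier stages, and its noise far below them.

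The late signal initially hides the earlier ones, because its amplitude is an unknown real number. Once the late search has been closed, its signal is known well enough to be subtracted, and the old measurement becomes useful again. The waiting time doubles with each stage, so $B$ buckets allow about $\log B$ stages per epoch.

The two parities are separated to contain errors. A mistake at stage $r$ can send a spurious cell to stage $r+1$. Since stages $r$ and $r+1$ never share a measurement, the mistake can spoil the cancellation only at stages before $r$.

*2) Equivalence: Three-stage Example.* Take $b=1$ and $e=3$. Slot $t$ carries stage 1 of bucket $t+8$, stage 2 of bucket $t+4$ and stage 3 of bucket $t+2$. The first and third share measurements. Bucket $t+2$ is decoded and closed in slot $t+1$. Its signal is then subtracted, in time for bucket $t+8$ to be decoded in slot $t+4$.

### D. Heavy Coordinates

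Assign the coordinates to the $B$ buckets independently and uniformly, and run the joint design. Let $F$ contain the coordinate of each final cell $c_{j,R+1}$ that is a singleton and belongs to an active search. Put $\kappa=2^{36}$.

**Theorem 2** (Localization). *This procedure makes $O(B+B\log\log n/\log B)$ measurements, and $|F|\le B$. Let $H\subseteq[n]$ and $i\in H$ satisfy*

$$|H|\le B/\kappa,\qquad x_i\ne0,\qquad x_i^2\ge\kappa\|x_{H^c}\|^2/B.$$

*Then $\mathbb P(i\notin F)\le10^{-3}$.*

## IV. Measurement Complexity Bounds

### A. Lower Bounds

The following benchmark is essentially known. Its proof adapts the argument of Arias-Castro, Candès and Davenport [12].

**Theorem 3** (Lower Bound). *We always have $m^*(n,k,\epsilon)\ge k$. If $n\ge300k/\epsilon^2$, then $m^*(n,k,\epsilon)=\Omega(k/\epsilon)$.*

### B. Upper Bounds

Repeating Theorem 2 with fewer and fewer buckets captures almost all the energy of the large coordinates.

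**Lemma 3** (Energy Capture). *There is a policy that makes*

$$O\Big(\frac k\epsilon\Big(1+\frac{\log\log n}{\log(2k/\epsilon)}\Big)\Big)$$

*measurements and returns a set $F$ together with $x_F$. For each fixed $x$ and each fixed $H$ with $|H|\le k$, it satisfies $\|x_{H\setminus F}\|^2\le\epsilon\|x_{H^c}\|^2$ with probability at least $0.99$.*

Applying Lemma 3 twice separates the dependence on $\epsilon$ from the dependence on $n$.

**Theorem 4** (Upper Bound). *The bound (2) holds with an absolute implied constant.*

Theorems 3 and 4 immediately give the following.

**Corollary 1** (Optimal Order). *Fix $\gamma>0$ and let $k\ge(\log n)^\gamma$. For fixed $\epsilon$, we have $m^*(n,k,\epsilon)=\Theta(k)$. If $n\ge300k/\epsilon^2$, then $m^*(n,k,\epsilon)=\Theta(k/\epsilon)$, with constants that depend only on $\gamma$.*

## V. Application: Randomized Approximation of $\ell_p$ Balls

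For $1\le p<2$, define

$$e_m(n,p)=\inf\ \sup_{\|x\|_p\le1}\big(\mathbb E\|x-\hat x\|^2\big)^{1/2},$$

where the infimum is over randomized adaptive policies with $m$ measurements. A lower bound of order $m^{1/2-1/p}$ goes back to Heinrich [13]. Kunsch, Novak and Wnuk [14], and then Kunsch and Wnuk [15], adapted [4] to this problem. Their upper bounds exceed the lower bound by a power of $\log\log(n/m)$. The joint design removes this factor.

**Corollary 2** (Approximation Error). *Fix $\gamma>0$. If $(\log n)^\gamma\le m\le n/2$, then $e_m(n,p)=\Theta(m^{1/2-1/p})$, with constants that depend only on $\gamma$.*

## VI. Conclusion

Locating one large coordinate takes on the order of $\log\log n$ adaptive measurements, but many searches can share those measurements. Once $k$ exceeds a fixed power of $\log n$, a constant number per coordinate is enough, however large the dimension. Three questions remain: 1) the order of $m^*$ for unbounded $k=(\log n)^{o(1)}$; 2) the number of adaptive rounds needed to reach $O(k)$ measurements; 3) whether similar savings are possible with structured measurement vectors.

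## Appendix A: Proof of Lemma 1

We start with a moment bound. Place the coordinates of a fixed vector $z$ independently and uniformly in $D$ cells. Let $M(c)=\sum_{i\in c}z_i^2$, and let $T(c)$ be the same sum without its largest term. Then

$$\sum_{i,i'\in c,\ i\ne i'}z_i^2z_{i'}^2=\sum_{i\in c}z_i^2\,(M(c)-z_i^2)\ge M(c)T(c)\ge T(c)^2.$$

Two given coordinates share a cell with probability $1/D$. Also, a sum $\sum\sigma_ia_i$ with independent signs has fourth moment at most $3(\sum a_i^2)^2$. So for any weights $|h_i|\le1$ that are independent of the signs,

$$\mathbb E\sum_cT(c)^2\le\frac{\|z\|^4}{D},\qquad \mathbb E\sum_c\Big(\sum_{i\in c\setminus\{i(c)\}}\sigma_ih_iz_i\Big)^4\le\frac{3\|z\|^4}{D}. \tag{8}$$

Now let $z=x_I$. If $z=0$, take $W=0$. Otherwise put $\tilde Y=|G|Y$ and $\tilde N=|G|N$, which do not depend on the $g_i$, and define

$$V=\frac1{\|z\|}\sum_{r=1}^{R+1}\sum_{\ell=0}^{40}\frac1{q_r}\Big[\Big(\sum_c\tilde Y_{r,\ell}(c)^2\Big)^{1/2}+q_r^{10}\Big(\sum_c\tilde N_{r,\ell}(c)^4\Big)^{1/4}\Big].$$

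Here $c$ ranges over the level-$r$ cells. We have $\mathbb E\sum_c\tilde Y_{r,\ell}(c)^2\le\|z\|^2$. Together with (8) for $D=q_r^{40}$ and Jensen's inequality, this gives

$$\mathbb EV\le41(1+3^{1/4})\sum_rq_r^{-1}<1.$$

The variable $\Gamma=G/\|z\|$ is standard normal and independent of $V$. Put $W=V/|\Gamma|$. Then (3) holds by the definition of $V$. Since $\mathbb P(|\Gamma|<a)\le a$, we obtain $\mathbb P(W>w)\le\mathbb EV/w\le1/w$. ∎

## Appendix B: Proof of Lemma 2

Write $q=q_r$. If the search does not stop, then $|Y^*_{r,0}(c)|\ge q^{-1}-q^{-3}\ge2q^{-2}$. So $c$ is nonempty and $|u_{i(c)}|\ge2/q_{r+1}$. With $h=h_{r,\ell}(i(c))\in[0,1]$, condition (4) gives

$$\Big|\frac{q\hat y_\ell}{\hat y_0}-d_{r,\ell}(i(c))\Big|=\frac{q\,|\hat y_\ell-h\hat y_0|}{|\hat y_0|}\le q\cdot2q^{-3}\cdot q<\frac12.$$

This proves part 1. In part 2, $|\hat y_0|\ge2q^{-1}-q^{-3}\ge q^{-1}$. ∎

## Appendix C: Proof of Theorem 1

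Fix an epoch $[b,e]$.

*1) Timing and cost.* Let $(j',r')$ be above $(j,r)$. Bucket $j'$ is closed in slot

$$j'-1=\tau(j,r)+2^{e+1-r'}-1<\tau(j,r)+2^{e-r}=\tau(j,r+1).$$

Thus every term of (7) is known when stage $r$ of bucket $j$ is decoded. Each cell used in steps 2 and 3 is known from step 1 of the same slot, or from before the epoch. There are $B-1+2^{e+1-b}\le2B$ slots, with at most $83$ measurements in each. This gives the stated cost.

*2) Good events.* By downward induction on $r\in[b,e]$, let $\mathcal E(j,r)$ be the event that both of the following hold:

- $W_j\le q_r$, and $W_{j'}\le q_r$ for every $(j',r')$ below $(j,r)$;
- $\mathcal E(j',r'')$ holds for every $(j',r')$ above $(j,r)$ and every $r''$ with $r'-1\le r''\le e$.

In the second condition $r'\ge r+2$, so $r''>r$ and the definition is not circular.

Let $f_r=\max_j\mathbb P(\mathcal E(j,r)^c)$. The first condition involves at most $r$ buckets. In the second, a given $r''$ arises from at most $r''-r$ values of $r'$. Lemma 1 and a union bound give

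$$f_r\le\frac r{q_r}+\sum_{s=1}^{e-r}s\,f_{r+s}.$$

We claim that $f_r\le2r/q_r$. Assume this for all later stages of the epoch. Since $q_{r+s}\ge q_r^{s+1}$ and $r+s\le r(s+1)$, the sum is at most

$$\frac{2r}{q_r}\sum_{s\ge1}s(s+1)q_r^{-s}\le\frac r{q_r},$$

which proves the claim.

*3) Accuracy.* We show by downward induction on $r$ that, on $\mathcal E(j,r)$, stage $r$ of bucket $j$ is accurate if the bucket is active. By (6) and (7),

$$\begin{aligned}q_r^7\big(\hat y_\ell-Y^*_{r,\ell}(c_{j,r})\big)={}&q_r^7N_{r,\ell}(c_{j,r})+\sum_{\text{below}}q_{r'}^7Y_{r',\ell}(c_{j',r'})\\&+\sum_{\text{above}}q_{r'}^7\big(Y_{r',\ell}(c_{j',r'})-P_{j',r',\ell}\big).\end{aligned}\tag{9}$$

A bucket $j'$ that stopped before stage $r'$ contributes zero to these sums.

By (3), the first term is at most $q_r^{-1}$ in absolute value. The first sum is empty if $r\le2$. Otherwise its absolute value is at most

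$$q_r\sum_{r'\le r-2}q_{r'}^8\le2q_rq_{r-2}^8=2q_r^3.$$

Now let $(j',r')$ be above $(j,r)$, with $j'$ active at stage $r'$. By the induction hypothesis, each of its stages $r'-1,\dots,e$ is accurate if it is executed. The bucket survived stage $r'-1$. By Lemma 2, it therefore survives all these stages, keeps one leader $i$, and decodes the digits of $i$ correctly. It follows that

$$\alpha_{j'}=u_i+N_{e+1,0}(c_{j',e+1}),\qquad P_{j',r',\ell}=h_{r',\ell}(i)\,\alpha_{j'}.$$

The event $\mathcal E(j',r')$ includes $W_{j'}\le q_{r'}$. Hence

$$\big|Y_{r',\ell}(c_{j',r'})-P_{j',r',\ell}\big|\le W_{j'}\big(q_{r'}^{-9}+q_{e+1}^{-9}\big)\le2q_{r'}^{-8}.$$

So the second sum in (9) is at most $\sum_{r'}2/q_{r'}\le1$ in absolute value.

Altogether, (9) is at most $2q_r^3+2\le q_r^4$ in absolute value, which is (4). The argument makes no assumption about the cells held at the start of the epoch, so it applies to every epoch. ∎

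## Appendix D: Proof of Theorem 2

The cost follows from Theorem 1 and the $1281B$ initial measurements.

Let $j$ be the bucket of $i$. It contains another member of $H$ with probability at most $2^{-36}$. The energy of $x_{H^c}$ in it has mean at most $2^{-36}x_i^2$, and so exceeds $2^{-23}x_i^2$ with probability at most $2^{-13}$. Fix a partition for which neither event occurs. Then $i$ is the leader of every cell containing it. We bound four further events.

*An initial bit is wrong.* Let $s_0,s_1$ be the signed sums of the other coordinates of the bucket over the two parts. An error requires $|s_0|+|s_1|\ge|x_i|$. Since $\mathbb E(|s_0|+|s_1|)^2\le2\cdot2^{-23}x_i^2$, some bit is wrong with probability at most $1280\cdot2^{-23}$.

*The normalized value is small.* The norm of $x$ on the bucket is at most $2|x_i|$, so $|u_i|\ge1/(2|\Gamma|)$ with $\Gamma$ standard normal. Thus $\mathbb P(|u_i|<2/q_1)\le16/q_1^2\le1/q_1$.

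*Some executed stage of bucket $j$ is inaccurate.* By Theorem 1, this has probability at most $\sum_r2r/q_r\le3/q_1$.

*Another coordinate has the same level-$(R+1)$ label as $i$.* This has probability at most $nq_{R+1}^{-40}\le1/q_1$.

If none of these events occurs, Lemma 2 shows that the search ends in the cell $\{i\}$. The total failure probability is at most

$$2^{-36}+2^{-13}+1280\cdot2^{-23}+5\cdot2^{-16}<10^{-3}.\qquad∎$$

## Appendix E: Proof of Theorem 3

If $x$ is standard Gaussian on the first $k$ coordinates and zero elsewhere, then (1) demands exact recovery. After fewer than $k$ measurements, the conditional law of $x$ has no atoms. Hence $m^*\ge k$, which also proves the second claim for $\epsilon>10^{-4}$.

Let $\epsilon\le10^{-4}$ and $n\ge300k/\epsilon^2$. Take $x=\mu\xi+w$, where $k\mu^2=100\epsilon n$, the $\xi_i$ are independent Bernoulli variables of mean $\theta=100k/n$, and $w$ is an independent standard Gaussian vector. By averaging, we may take the policy to be deterministic. We may also assume that $m<n$ and that $v_1,\dots,v_m$ are orthonormal.

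By the inequalities of Chebyshev and Markov, with probability at least $0.97$,

$$k\le\sum_i\xi_i\le200k,\qquad\|w\|^2\le2n,\qquad\sum_iw_i^4\le300n.$$

On this event, every set $S$ of at most $k$ coordinates has $\|w_S\|^2\le\sqrt{300kn}\le k\mu^2/100$. So the $k$ largest coordinates of $x$ have energy at least $0.81k\mu^2$. Also,

$$\epsilon\|x\|^2\le\epsilon(4n+400k\mu^2)\le0.08k\mu^2.$$

Now let $S$ be the support of $\hat x$. Then (1) forces $\|x_S\|^2\ge0.73k\mu^2$, and hence $\sum_{i\in S}\xi_i\ge k/2$. It follows that $\mathbb E\sum_{i\in S}\xi_i\ge0.4k$.

Given $\xi$ and the past, the $t$th response is normal with mean $\mu\langle v_t,\xi\rangle$ and variance $1$. Let $K_i$ be the relative entropy, in nats, of the law of the responses given $\xi_i=0$ with respect to their law given $\xi_i=1$. The chain rule and convexity give

$$\sum_iK_i\le\frac{\mu^2}2\sum_i\mathbb E\Big[\sum_tv_t(i)^2\,\Big|\,\xi_i=0\Big]\le\frac{\mu^2m}{2(1-\theta)}\le\mu^2m.$$

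Moreover, $\sum_i\mathbb P(i\in S\mid\xi_i=0)\le k/(1-\theta)\le2k$. By the inequalities of Pinsker and Cauchy–Schwarz,

$$0.4k\le\theta\sum_i\mathbb P(i\in S\mid\xi_i=1)\le\theta\big(2k+\sqrt{n\mu^2m/2}\big)\le0.2k+100k\sqrt{50\epsilon m/k}.$$

Thus $m=\Omega(k/\epsilon)$. ∎

## Appendix F: Proof of Lemma 3

We first note that if $B_{t+1}\le B_t/2$ and all $B_t\ge2$, then

$$\sum_tB_t\Big(1+\frac{\log\log n}{\log B_t}\Big)=O\Big(B_0\Big(1+\frac{\log\log n}{\log B_0}\Big)\Big). \tag{10}$$

To see this, treat the terms with $B_t\ge\sqrt{B_0}$ and those with $B_t<\sqrt{B_0}$ separately.

Put $k_t=k8^{-t}$, $\epsilon_t=\epsilon2^{-t-1}$ and $B_t=\lceil2\kappa k_t/\epsilon_t\rceil$. For $t=0,\dots,t^*=\lfloor\log_8k\rfloor$, apply Theorem 2 with $B_t$ buckets and fresh randomness, and call the result $F_t$. In round $t$, the coordinates found earlier are treated as zero, by omitting them from all measurements. Finally, let $F=\bigcup_tF_t$ and measure each coordinate in $F$. The cost follows from (10).

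For the analysis, put $\eta=\|x_{H^c}\|$ and $H_0=H$. If $|H_t|>k_t$, declare a failure and set $H_{t+1}=\emptyset$. Otherwise, *discard* from $H_t$ the coordinates with $x_i^2\le\epsilon_t\eta^2/k_t$, remove those in $F_t$, and call the remainder $H_{t+1}$.

The total discarded energy is at most $\sum_t\epsilon_t\eta^2\le\epsilon\eta^2$. So, before any failure, the vector used in round $t$ has energy at most $2\eta^2$ outside $H_t$. If $|H_t|\le k_t$, Theorem 2 therefore applies to every coordinate of $H_t$ that is not discarded. Hence $\mathbb E|H_{t+1}|\le10^{-3}\,\mathbb E|H_t|$, and

$$\sum_{t=1}^{t^*+1}\mathbb P(|H_t|>k_t)\le\sum_{t\ge1}0.008^t<0.01.$$

Outside these events, $H_{t^*+1}$ is empty, because $k_{t^*+1}<1$. Every member of $H\setminus F$ has then been discarded. ∎

## Appendix G: Proof of Theorem 4

Let $H$ index the $k$ largest coordinates of $x$ in absolute value. Put

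$$\eta=\|x_{H^c}\|,\qquad\Delta=\epsilon\eta/k,\qquad n'=\lceil700(k/\epsilon)^4\rceil.$$

*1) The policy.* Choose a uniformly random map $\phi:[n]\to[n']$ and independent signs, and define $x'_c=\sum_{\phi(i)=c}\sigma_ix_i$. A linear measurement of $x'$ is a linear measurement of $x$.

Apply Lemma 3 to $x'$ with parameters $(k,\epsilon)$, obtaining $F'$. Let $K$ consist of the $k$ members of $F'$ with the largest $|x'_c|$, or all of $F'$ if it has fewer. Put $U=\phi^{-1}(K)$.

Apply Lemma 3 to $x_U$ with parameters $(k,1)$, obtaining $F''$. Let $\hat x$ retain the $k$ largest entries of $x_{U\cap F''}$ in absolute value.

The first application costs $O(k/\epsilon)$, because $\log\log n'=O(\log(2k/\epsilon))$. The second costs $O(k+k\log\log n/\log2k)$.

*2) The hashed vector.* Let $H'=\phi(H)$. When $\phi$ is injective on $H$, give each nonempty cell $\phi^{-1}(c)$ a representative. This is its member of $H$ if it has one, and its leader otherwise. Let $a_c$ be the value of $\sigma_ix_i$ at the representative, and let $T_c$ be the energy of the rest of the cell. Both are zero for empty cells.

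We claim that, with probability at least $0.99$, the map $\phi$ is injective on $H$ and

$$|x'_c-a_c|\le\Delta,\qquad T_c\le\Delta^2\qquad\text{for all }c. \tag{11}$$

If $\eta=0$, injectivity suffices. Otherwise, in the cell of a given member of $H$, the squared signed sum and the energy of $x_{H^c}$ both have mean $\eta^2/n'$. The remaining cells are covered by (8), applied to $x_{H^c}$. By Markov's inequality, the claim fails with probability at most

$$\frac{k^2}{n'}+\frac{2k\eta^2}{n'\Delta^2}+\frac{4\eta^4}{n'\Delta^4}\le\frac{7(k/\epsilon)^4}{n'}\le0.01.$$

Also, $\mathbb E\|x'_{[n']\setminus H'}\|^2\le\eta^2$, so this energy is at most $100\eta^2$ with probability at least $0.99$. We assume both events from now on.

*3) The error.* By Lemma 3, $\|x'_{H'\setminus F'}\|^2\le100\epsilon\eta^2$ with probability at least $0.99$. Then (11) gives

$$\sum_{c\in H'\setminus F'}a_c^2\le200\epsilon\eta^2+2k\Delta^2\le202\epsilon\eta^2.$$

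If $(H'\cap F')\setminus K$ is nonempty, then $|K|=k=|H'|$. We can therefore match its members $c$ to distinct $c'\in K\setminus H'$, and each pair has $|x'_c|\le|x'_{c'}|$. By (11), $|a_c|\le|a_{c'}|+2\Delta$. Since $|a_{c'}|\le\eta$, this gives $a_c^2\le a_{c'}^2+8\epsilon\eta^2/k$. Summing,

$$\|x_H\|^2=\sum_{c\in H'}a_c^2\le\sum_{c\in K}a_c^2+210\epsilon\eta^2. \tag{12}$$

Let $H''$ be the set of representatives of the cells in $K$. The energy of $x_U$ outside $H''$ is at most $k\Delta^2\le\epsilon\eta^2$. By Lemma 3, with probability at least $0.99$,

$$\|\hat x\|^2\ge\|x_{H''\cap F''}\|^2\ge\sum_{c\in K}a_c^2-\epsilon\eta^2.$$

Since $\hat x$ is a restriction of $x$, (12) yields

$$\|x-\hat x\|^2=\eta^2+\|x_H\|^2-\|\hat x\|^2\le(1+211\epsilon)\eta^2.$$

The total failure probability is at most $0.04$. Replacing $\epsilon$ by $\epsilon/211$ completes the proof. ∎

## Appendix H: Proof of Corollary 2

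Let $B$ be a power of two. Apply Theorem 2 independently with $B_t=B2^{-t}$ buckets, for every $t\ge0$ with $B_t\ge2$. Measure the union $F$ of the outputs, and return $x_F$.

Put $\lambda_t=(\kappa/B_t)^{1/p}$. The last of these thresholds exceeds $1$. For $\|x\|_p\le1$, the set $H=\{i:|x_i|\ge\lambda_t\}$ satisfies $|H|\le B_t/\kappa$ and $\|x_{H^c}\|^2\le\lambda_t^{2-p}$. So Theorem 2 applies, in run $t$, to every member of $H$.

A coordinate with $\lambda_t\le|x_i|<\lambda_{t+1}$ is therefore missed with probability at most $10^{-3(t+1)}$. Since $\lambda_{t+1}^{2-p}\le2^{t+1}\lambda_0^{2-p}$, every coordinate satisfies $|x_i|^{2-p}\,\mathbb P(i\notin F)\le\lambda_0^{2-p}$. Hence

$$\mathbb E\|x-x_F\|^2\le\lambda_0^{2-p}\sum_i|x_i|^p\le(\kappa/B)^{2/p-1}.$$

For large $m\ge(\log n)^\gamma$, (10) allows us to take $B=\Omega_\gamma(m)$ within a budget of $m$ measurements. For bounded $m$, returning zero suffices. This proves the upper bound.

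For the lower bound, take $x$ uniform on the Euclidean sphere of radius $\rho=(2m)^{1/2-1/p}$ in the first $2m$ coordinates. This sphere lies in the unit $\ell_p$ ball. After $m$ orthonormal measurements within this subspace, rotation invariance shows that the unmeasured component has conditional mean zero and expected energy $\rho^2/2$. Thus $e_m(n,p)\ge\rho/\sqrt2$. ∎
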